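\documentclass[12pt,letterpaper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\st}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Subgroup growth of just infinite pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a family of branch groups obtained by adding one generator to
the Grigorchuk group or to a Gupta--Sidki group. For every prime $p$ it
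yields just infinite pro-$p$ groups of exponential subgroup growth,
which answers a question of Barnea and Schlage-Puchta. More generally,
every non-decreasing function between $n^{\log n}$ and $e^n$ is the
subgroup growth type of a just infinite pro-$p$ group. The same types
are attained by finitely generated just infinite discrete groups that
share one closure in the automorphism group of the tree and have
elementary abelian congruence kernels.
\end{abstract}

\tableofcontents

\section*{Introduction}

The {\em subgroup growth} of a finitely generated group is the function
$s_n$ counting its subgroups of index at most $n$. For a pro-$p$ group
this function is at most exponential \cite{LS}. By a theorem of Shalev
\cite{Sh}, either it is polynomially bounded, or it exceeds
$n^{c\log n}$ infinitely often for some $c>0$.

An infinite pro-$p$ group is {\em just infinite} if all its nontrivial
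closed normal subgroups are open. Every infinite finitely generated
pro-$p$ group has such a quotient. As far as we know, only two growth
types have been identified among just infinite pro-$p$ groups. The
$p$-adic analytic groups have polynomial growth. The Nottingham group
and the standard examples over $\F[[x]]$ have type $n^{\log n}$
\cite{LS}, and so do the completions of the Grigorchuk and Gupta--Sidki
groups \cite{BS}. Ershov and Jaikin-Zapirain \cite{EJ} constructed
further just infinite pro-$p$ groups, whose growth types have not been
computed.

More is known in larger classes of groups. Segal \cite{Se} and Pyber
\cite{Py} realized a wide range of types, and Vannacci \cite{Va}
obtained hereditarily just infinite profinite groups with types between
$n$ and $n^{\log n}$. All these constructions rely on non-abelian finite
simple groups. Barnea and Schlage-Puchta \cite{BS} realized all types
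between $n^{(\log n)^2}$ and $e^n$ by pro-$p$ groups, but their examples
are extensions of infinite groups and are not just infinite. They asked
\cite[Problem~2]{BS}: {\em can a just infinite pro-$p$ group have
exponential subgroup growth, and which growth types do such groups
have?}

We show that the answer to the first question is positive for every
prime $p$. In fact, for each $\varepsilon>0$ there is a just infinite
pro-$p$ group of some rank $d$ which has, for every $m$, a subgroup of
index $p^m$ requiring at least $(1-\varepsilon)dp^m$ generators. Thus
Schreier's bound, which is attained by free groups, cannot be improved
by any constant factor for just infinite groups. As for the second
question, every non-decreasing function between $n^{\log n}$ and $e^n$
is the growth type of a just infinite branch pro-$p$ group with at most
four generators. For regular functions, such as $n^{(\log n)^\alpha}$
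with $\alpha\geq1$ and $e^{n^\beta}$ with $0<\beta\leq 1$, the type is
strict. We do not compute the growth of the groups of \cite{EJ}.

The construction comes from Pervova's examples of branch groups without
the congruence property \cite{Per}. She adjoins to a group of
Gupta--Sidki type a twin of its directed generator. The twin is a limit
of elements of the original group, and yet it is independent of that
group in the abelianization. The enlarged group remains just infinite,
because each of its nontrivial normal subgroups contains a product of
copies of one finite index subgroup, taken over a level of the tree. We
replace the ray along which the twin is directed by a subtree $S$. One
new generator then splits, on level $n$, into as many independent twins
as $S$ has vertices on that level. All of them are seen by the
stabilizer of a single vertex, whose index is only $p^n$. So the width
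of $S$ governs the subgroup growth, and if $S$ occupies a positive
proportion of the tree, the growth is exponential.

There are two versions of the construction. In the first, the twins are
detected by the action on finite levels, and the closure of the group is
the required pro-$p$ group. In the second they are undetectable, as in
\cite{Per}. This gives discrete just infinite groups of all the above
growth types whose congruence subgroup growth is always of type
$n^{\log n}$.

Our principal statements are Theorems~\ref{exponential},
\ref{all_types}, \ref{strict_types} and \ref{kernel}. The first needs
only Section~\ref{sec_exp}. The exact growth types rest on the estimate
of Theorem~\ref{rank_growth}, whose main ingredients are
Lemma~\ref{level_index} and Propositions~\ref{upper} and \ref{lower}.
Notation and the quoted results are collected in Section~\ref{defin}.

\section{Main definitions}\label{defin}

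Fix a prime $p$, and put $X=\{0,1,\ldots,p-1\}$ and $z=p-1$. Let $T$ be
the rooted tree of finite words over $X$. A word $v$ lies {\em below}
$u$ if $u$ is a prefix of $v$. The prefix of length $i$ of an infinite
word $\zeta$ is denoted by $\zeta[i]$.

Automorphisms of $T$ act on the right. The {\em section} $g|_v$ is
defined by $(vw)^g=v^gw^{g|_v}$. If $g$ fixes the first level, we write
$g=(g|_0,\ldots,g|_z)$. We denote by $g*v$ the automorphism which acts
as $g$ below $v$ and trivially elsewhere. With $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}g^h$, we have
\begin{equation}\label{rules}
(gh)|_v=g|_v\,h|_{v^g},\qquad (g*v)^h=g^{h|_v}*v^h.
\end{equation}
The stabilizers in a group $Q$ of a vertex $v$ and of the whole level
$n$ are $\st_Q(v)$ and $\st_Q(n)$. The derived subgroup of $Q$ is $Q'$.

Let $a$ be the automorphism $xw\mapsto(x+1)w$, with addition modulo $p$.
The automorphisms all of whose sections act on $X$ as powers of $a$ form
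a pro-$p$ group $W$. All groups of automorphisms considered below lie in
$W$, and a bar denotes closure in $W$.

A group $Q\leq\Aut T$ is {\em branch} if it is transitive on each level
and, for each $n$, its elements of the form $g*v$ with $|v|=n$ generate
a subgroup of finite index. It has the {\em congruence property} if each
finite index subgroup contains some $\st_Q(n)$. An infinite discrete
group is {\em just infinite} if its proper quotients are finite.

\subsection{Subgroup growth}

Let $\Lambda$ be a finitely generated pro-$p$ group, or a finitely
generated discrete group all of whose finite quotients are $p$-groups.
Let $s_n(\Lambda)$ be the number of its subgroups of index at most $n$
(open ones, in the pro-$p$ case).

\begin{definition}
The group $\Lambda$ has subgroup growth of {\em type} $f$ if there are
$\alpha,\beta>0$ such that $s_n(\Lambda)\leq f(n)^\alpha$ for all large
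$n$ and $s_n(\Lambda)\geq f(n)^\beta$ for infinitely many $n$. The type
is {\em strict} if the second inequality also holds for all large $n$.
\end{definition}

We write $f\asymp g$ if $f/g$ lies between two positive constants. For a
group $U$ put $d(U)=\dim_{\F}U/U'U^p$. In the pro-$p$ case this is the
{\em rank}, that is, the minimal number of topological generators. If
$N$ is normal in $U$, then $d(U)\leq d(N)+d(U/N)$. Denote by
$d_\Lambda(m)$ the largest value of $d(U)$ over subgroups $U\leq\Lambda$
of index $p^m$. If $\Lambda$ has $q$ generators, Schreier's formula
gives
\begin{equation}\label{schreier}
d_\Lambda(m)\leq(q-1)p^m+1.
\end{equation}
The following estimate is standard \cite{LS}.

\begin{lemma}\label{count}
Suppose that $\Lambda$ has subgroups of every index $p^j$. For
$1\leq\mu\leq m$,
$$\mu\bigl(d_\Lambda(m-\mu)-\mu\bigr)\leq\log_ps_{p^m}(\Lambda)\leq
m+\sum_{j<m}d_\Lambda(j).$$
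\end{lemma}

\begin{proof}
A space of dimension $\delta\geq\mu$ over $\F$ has at least
$p^{\mu(\delta-\mu)}$ subspaces of codimension $\mu$. This gives the
left inequality. Each subgroup of index $p^{j+1}$ is normal in some
subgroup $U$ of index $p^j$, and $U$ has fewer than $p^{d(U)}$ normal
subgroups of index $p$. The right inequality follows, since
$m+1\leq p^m$.
\end{proof}

\subsection{The base group}

For $p=2$ let $G$ be the first Grigorchuk group \cite{Gr80}. It is
generated by $a$ and the four-group $D=\{1,b_1,b_2,b_3\}$, where
$$b_1=(a,b_2),\qquad b_2=(a,b_3),\qquad b_3=(1,b_1).$$
In this case $K$ denotes the normal closure of $[a,b_1]$ in $G$. For odd
$p$ let $G$ be the Gupta--Sidki group \cite{GS}, generated by $a$ and
$D=\langle b\rangle$, where
$$b=(a,a^{-1},1,\ldots,1,b),$$
and put $K=G'$. We use the following known facts.

\begin{enumerate}
\item[(G1)] $G$ is a finitely generated $p$-group. All sections of its
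elements lie in $G$, and $\st_G(x)|_x=G$ for every $x\in X$. In
particular, $G$ is transitive on each level.
\item[(G2)] $K$ is a normal subgroup of finite index, and $K*v\leq K$
for every vertex $v$.
\item[(G3)] $G$ has the congruence property.
\item[(G4)] For each $g\in G$, all sections of $g$ at sufficiently long
words lie in $\langle a\rangle\cup D$.
\end{enumerate}

For $p=2$ see \cite[Chapter~VIII]{Ha}. For odd $p$ see \cite{GS} and
\cite[Section~1.1 and Theorem~2.1]{Per}; property (G3) is also proved in
\cite{FGU}. Property (G4) holds because a word with $m$ syllables from
$D$ has first level sections with at most $(m+1)/2$ such syllables, and
a word with one such syllable has its first level sections in
$\langle a\rangle\cup D$.

Since $K$ is finitely generated and periodic, $K'$ has finite index. By
(G3) we can fix $k\geq 1$ with $\st_G(k)\leq K'$. Then
\begin{equation}\label{frattini_K}
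K*v\leq K'\qquad\text{for }|v|=k.
\end{equation}
We also fix a transversal $\cT\ni1$ of $K$ in $G$, and an integer
$k_0\geq1$ such that $g|_v\in\langle a\rangle\cup D$ whenever $g\in\cT$
and $|v|\geq k_0$. The recursions defining $D$ show that
\begin{equation}\label{cleaning}
g|_{wx}=1\quad\text{if }g\in\langle a\rangle\cup D,\ x\in X,
\text{ and $w$ contains a letter other than }z.
\end{equation}

\begin{lemma}\label{orbits}
The orbits of $K$ on level $n+1$ are the sets $xX^n$, $x\in X$.
\end{lemma}

\begin{proof}
The group $K$ fixes the first level. The section at $0$ of $[a,b_1]$,
respectively of $[a,b]$, acts nontrivially on $X$. Conjugating by powers
of $a$, we see that each group $K|_x$ is transitive on $X$. Moreover
$K|_x\geq K$ by (G2). So if $K$ is transitive on every set $x'X^{n-1}$,
then $K|_x$ is transitive on $X^n$. The lemma follows by induction.
\end{proof}

\subsection{Groups with twin generators}

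A {\em system of windows} is given by positive integers $e_j,h_j$
($j\geq1$) such that
$$e_j\geq\ell_{j-1}+k_0,\qquad\text{where }\ell_0=0\text{ and }
\ell_j=e_j+2h_j+1.$$
The $j$th window consists of the positions $e_j+1,\ldots,\ell_j$ in a
word. Its first $h_j$ positions form its {\em left part}, and its last
$h_j$ positions form its {\em right part}. One position separates the
two parts. A word {\em fills} a part if it is long enough to cover that
part and has the letter $z$ in all its positions. A word which fills no
part of any window is {\em admissible}.

\begin{definition}\label{marked}
A {\em marked tree} consists of a system of windows, a nonempty set $S$
of admissible words, and words $y_1,y_2,\ldots$, called {\em markers},
such that:
\begin{enumerate}
\item $S$ is closed under taking prefixes, and every word of $S$ has a
child in $S$;
\item $y_j$ has length $\ell_j$ and fills the right part of the $j$th
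window, and its parent belongs to $S$;
\item there are infinitely many markers below every word of $S$.
\end{enumerate}
The marked tree is {\em narrow} if $h_j=1$ for all $j$.
\end{definition}

Put $S_n=S\cap X^n$ and $\nu(n)=|S_n|$. Then
\begin{equation}\label{nu}
1\leq\nu(n)\leq\nu(n+1)\leq p\,\nu(n).
\end{equation}
A marker is not admissible, while all its proper prefixes are. Hence no
marker lies below another one, and no word of $S$ lies below a marker.

Choose an element $\kappa\in G$ of order $p$ in one of two ways: either
$\kappa=a$ (the {\em visible case}), or $\kappa\in K$ (the {\em hidden
case}). Define
$$t=\prod_{j\geq1}\kappa*y_j,\qquad t_u=t|_u\quad(u\in S).$$
We call the elements $t_u$ the {\em twins}. Each twin has order $p$ and
fixes the first level, and
\begin{equation}\label{sections}
t_u|_x=\begin{cases}t_{ux}&\text{if }ux\in S,\\
\kappa&\text{if $ux$ is a marker},\\ 1&\text{otherwise.}\end{cases}
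\end{equation}
Our groups are
$$\Gamma_n=\langle G,\ t_u:u\in S_n\rangle,\qquad
P_n=\overline{\Gamma}_n,\qquad\Gamma=\Gamma_0,\qquad P=P_0.$$
The group $\Gamma=\langle G,t\rangle$ has three generators for odd $p$,
and four for $p=2$.

\begin{lemma}\label{recurrent}
Let $|v|=i$. Then $g|_v\in\Gamma_{n+i}$ for all $g\in\Gamma_n$, and
$\st_{\Gamma_n}(v)|_v=\Gamma_{n+i}$.
\end{lemma}

\begin{proof}
It suffices to treat $i=1$. The first assertion follows from (G1) and
(\ref{sections}). The group $\st_{\Gamma_n}(x)|_x$ contains $G$ by (G1).
It also contains every twin $t_{ux'}$ with $ux'\in S_{n+1}$, this being
the section at $x$ of a conjugate of $t_u$ by a power of $a$.
\end{proof}

\section{Just infinite groups of exponential subgroup growth}
\label{sec_exp}

We first show that, for every marked tree, the groups $\Gamma_n$ and
$P_n$ are just infinite. We then show that the twins of one level are
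independent in the abelianization. Applied to a sufficiently wide tree,
these two facts give exponential growth.

\subsection{Normal subgroups}

Let $K_n$ be the normal closure of $K$ in $\Gamma_n$. By
Lemma~\ref{recurrent} and (\ref{rules}), the normal closure of $K*v$ in
$\st_{\Gamma_n}(v)$ is $K_{n+|v|}*v$. Therefore the direct products
$$\cH_{n,i}=\prod_{|v|=i}K_{n+i}*v$$
are normal subgroups of $\Gamma_n$. By (G2) and (\ref{frattini_K}) they
satisfy
\begin{equation}\label{chain}
K_n=\cH_{n,0}\geq\cH_{n,1}\geq\cH_{n,2}\geq\ldots,\qquad
\cH_{n,i+k}\leq\cH_{n,i}'.
\end{equation}
We abbreviate $\cH_{0,i}$ to $\cH_i$. These subgroups play the same role
as the subgroups $\cH_i$ of \cite{Per}. The windows were introduced in
order to make their indices finite.

Call a level $n$ {\em good} if $\ell_{j-1}\leq n\leq e_j-k_0$ for some
$j\geq1$. All levels $\ell_j$ are good. For a good level $n$, let $Y_n$
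be the set of words $y$ such that $0^ny$ ends at the last position of
some window, fills the right part of that window, and fills no earlier
right part. No word of $Y_n$ lies below another one. Hence the possibly
infinite products of powers of the elements $\kappa*y$, $y\in Y_n$, form
an abelian group $A_n$ of exponent $p$.

\begin{lemma}\label{commute}
If $n$ is good, then $t_u^g\in A_n$ for all $u\in S_n$ and $g\in\cT$.
\end{lemma}

\begin{proof}
Let $\ell_{j-1}\leq n\leq e_j-k_0$. The twin $t_u$ is the product of the
elements $\kappa*y$ for which $uy$ is a marker. Such a word $y$ lies in
$Y_n$ and has length at least $\ell_j-n$. Let $v$ be its prefix of
length $e_j+h_j+1-n$, so that $uv$ ends just before the right part of
the $j$th window.

After the first $e_j-n\geq k_0$ letters of $v$, the section of $g$ lies
in $\langle a\rangle\cup D$. The next $h_j$ letters are not all equal to
$z$, because $uv\in S$. So $g|_v=1$ by (\ref{cleaning}). It follows that
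$g|_y=1$, and that $0^ny^g$ agrees with $0^ny$ in all right parts. Hence
$y^g\in Y_n$ and $(\kappa*y)^g=\kappa*y^g\in A_n$.
\end{proof}

Let $E_n$ be the subgroup generated by $K_n$ and all $t_u^g$ with
$u\in S_n$, $g\in G$. It is normalized by $G$ and contains the twins of
level $n$. So it is normal in $\Gamma_n$, and $\Gamma_n=E_nG$.

\begin{lemma}\label{index}
\begin{enumerate}
\item[(a)] If $n$ is good, then $E_n/K_n$ is elementary abelian of rank
at most $|G:K|\,\nu(n)$.
\item[(b)] For all $n$ and $i$, the quotient $\Gamma_n/\cH_{n,i}$ is a
finite $p$-group.
\item[(c)] If the marked tree is narrow, then
$\log_p|\Gamma_n:\cH_{n,k}|\leq C_1\nu(n)$ for all $n$, where $C_1$
depends only on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $K_n$, the element $t_u^g$ depends only on the coset $gK$. So (a)
follows from Lemma~\ref{commute}. Since $\Gamma_n/E_n$ is a quotient of
$G/K$, for good $n$ the group $\Gamma_n/K_n$ is a finite $p$-group, and
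\begin{equation}\label{good_index}
\log_p|\Gamma_n:K_n|\leq2|G:K|\,\nu(n).
\end{equation}

For any $n$ and $i$, Lemma~\ref{recurrent} embeds $\Gamma_n/\cH_{n,i}$
in the permutational wreath product of $\Gamma_{n+i}/K_{n+i}$ with
$W/\st_W(i)$ over $X^i$. The group $W/\st_W(i)$ has order at most
$p^{p^i}$. Thus, whenever $n+i$ is good, $\Gamma_n/\cH_{n,i}$ is a
finite $p$-group and
\begin{equation}\label{any_index}
\log_p|\Gamma_n:\cH_{n,i}|\leq p^i\bigl(1+2|G:K|\,\nu(n+i)\bigr).
\end{equation}
There are arbitrarily large good levels, so (b) follows from
(\ref{chain}). In a narrow tree one of the levels $n+i$ with
$k\leq i\leq k+k_0+3$ is good. Hence (c) follows from (\ref{any_index})
and (\ref{nu}).
\end{proof}

The next proof uses Grigorchuk's double commutator argument
\cite[Theorem~4]{Gr00}, in the same way as \cite{Per}.

\begin{theorem}\label{just_infinite}
Every nontrivial subgroup of $P_n$ normalized by $\Gamma_n$ contains
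some $\cH_{n,i}$. Consequently, $P_n$ is a just infinite branch pro-$p$
group, and $\Gamma_n$ is a just infinite branch group all of whose
finite quotients are $p$-groups. The profinite completion of $\Gamma$ is
$\widehat\Gamma=\varprojlim\Gamma/\cH_i$.
\end{theorem}

\begin{proof}
Let $N$ be such a subgroup, and let $g\in N$ move a vertex $v$ of level
$i$. Take $x,y\in K_{n+i}*v$. The element $x^g$ is supported below
$v^g$, so it commutes with $x$ and $y$. Therefore
$$[x^{-1},y]=[[x,g],y]\in N.$$
Thus $N\geq K_{n+i}'*v$. By level transitivity and (\ref{chain}),
$N\geq\cH_{n,i}'\geq\cH_{n,i+k}$. The other assertions follow from
Lemma~\ref{index}(b), since the closure of a finite index subgroup of
$\Gamma_n$ is open in $P_n$.
\end{proof}

\subsection{Independence of the twins}

Let $\{\mathbf{e}_u\}$ be the standard basis of $\F^{S_n}$.

\begin{proposition}\label{theta}
For each $n$ there is a homomorphism $\theta_n:\Gamma_n\to\F^{S_n}$ with
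$$\theta_n(G)=0,\qquad\theta_n(t_u)=\mathbf{e}_u\quad(u\in S_n).$$
In the visible case it extends to a continuous homomorphism on $W$.
\end{proposition}

\begin{proof}
Fix $u\in S_n$. We construct the coordinate of $\theta_n$ corresponding
to $u$. In the visible case we use the abelianization of $W$. In the
hidden case we sum over germs along rays, a familiar device for groups
acting on trees (compare \cite{Er}).\vspace{2mm}

\noindent\textbf{The visible case. } For $g\in W$ let $\tau_0(g)\in\F$
be such that $g$ acts on $X$ as $a^{\tau_0(g)}$. Put
$\tau_i(g)=\sum_{|v|=i}\tau_0(g|_v)$. By (\ref{rules}), each $\tau_i$ is
a continuous homomorphism $W\to\F$.

For $i\geq1$ the homomorphism $\omega_i=\tau_i+\tau_{i+1}+\tau_{i+2}$
vanishes on $G$. Indeed, $\tau_i(a)=0$, and $\tau_i(b)=1-1=0$ for odd
$p$. For $p=2$, any three consecutive values $\tau_i(b_l)$ with $i\geq1$
are $1,1,0$ in some order.

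For $u'\in S_n$, the value $\tau_i(t_{u'})$ is the number of markers of
length $n+i$ below $u'$. Choose a marker $y_j$ below $u$, and put
$i=\ell_j-n\geq1$. No other marker has length $\ell_j$, $\ell_j+1$ or
$\ell_j+2$. So $\omega_i(t_u)=1$, and $\omega_i(t_{u'})=0$ for
$u'\neq u$.\vspace{2mm}

\noindent\textbf{The hidden case. } Let $B_j$ be the group generated by
the twins $t_w$ with $w\in S_{\ell_j}$. It lies in $A_{\ell_j}$, so it
is elementary abelian. These twins form a basis of $B_j$. Indeed, there
is a marker below each $w$, and distinct markers have distinct lengths;
so each $t_w$ involves a factor $\kappa*y$ which occurs in no other one.

Choose an infinite word $\xi=u\eta$ with all prefixes in $S$. Let
$\pi_j:B_j\to\F$ be the coordinate corresponding to $t_{\xi[\ell_j]}$.
Let $\Omega$ be the set of infinite words which differ from $\eta$ in
finitely many positions. Consider the set $\Delta$ of all $g\in\Aut T$
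with $\Omega^g=\Omega$ and with the following two properties:
\begin{enumerate}
\item for each $\zeta\in\Omega$ and all large $j$, the section
$g|_{\zeta[\ell_j-n]}$ lies in $B_j$, and its image under $\pi_j$ is a
number $\beta(g,\zeta)$ independent of $j$;
\item $\beta(g,\zeta)=0$ for all but finitely many $\zeta\in\Omega$.
\end{enumerate}
By (\ref{rules}), $\Delta$ is a group and
$\beta(gh,\zeta)=\beta(g,\zeta)+\beta(h,\zeta^g)$. Hence
$$\theta(g)=\sum_{\zeta\in\Omega}\beta(g,\zeta)$$
is a homomorphism $\Delta\to\F$.

Every $\zeta\in\Omega$ has infinitely many letters other than $z$. By
(G4) and (\ref{cleaning}), the sections of any $g\in G$ along $\zeta$
are eventually trivial. Thus $G\leq\Delta$ and $\theta(G)=0$.

Now let $u'\in S_n$ and $\zeta\in\Omega$. Suppose that all prefixes of
$u'\zeta$ lie in $S$. Then $t_{u'}$ fixes $\zeta$, and its section at
$\zeta[\ell_j-n]$ is $t_{(u'\zeta)[\ell_j]}$. So $\beta(t_{u'},\zeta)$
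equals $1$ if $u'\zeta=\xi$, and $0$ otherwise. Suppose instead that
$u'\zeta$ leaves $S$. By (\ref{sections}), some section of $t_{u'}$
along $\zeta$ lies in $G$, and so the sections are eventually trivial.
Then $\zeta^{t_{u'}}\in\Omega$ and $\beta(t_{u'},\zeta)=0$. As $t_{u'}$
has finite order, it permutes $\Omega$. Therefore $t_{u'}\in\Delta$, and
$\theta(t_{u'})$ is $1$ for $u'=u$ and $0$ for $u'\neq u$.
\end{proof}

\begin{corollary}\label{stabilizer}
The subgroup $\st_{\Gamma_n}(0^m)$ has index $p^m$ in $\Gamma_n$ and
maps onto $\F^{S_{n+m}}$. In the visible case the same holds for the
open subgroup $\st_{P_n}(0^m)$ of $P_n$, with a continuous map.
\end{corollary}

\begin{proof}
The homomorphism $g\mapsto\theta_{n+m}(g|_{0^m})$ is onto by
Lemma~\ref{recurrent}.
\end{proof}

\subsection{Exponential growth}

\begin{lemma}\label{wide}
For each $\varepsilon>0$ there is a marked tree with
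$\nu(n)\geq(1-\varepsilon)p^n$ for all $n$.
\end{lemma}

\begin{proof}
Choose $h\geq1$ with $2^{1-h}\leq\varepsilon$, and put $h_j=j+h$ and
$e_j=\ell_{j-1}+k_0$. Let $S$ be the set of all admissible words.
Appending $0$ preserves admissibility. The proportion of non-admissible
words on any level is at most $\sum_{j\geq1}2p^{-j-h}\leq\varepsilon$.

Choose words $w_j\in S$ with $|w_j|\leq e_j$ so that every word of $S$
occurs infinitely often among them. Let $y_j$ be the word
$w_j0\ldots0z^{h_j}$ of length $\ell_j$. The conditions of
Definition~\ref{marked} hold.
\end{proof}

\begin{theorem}\label{exponential}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] There is a just infinite branch pro-$p$ group whose subgroup
growth has strict type $e^n$. It has three generators if $p$ is odd, and
four if $p=2$.
\item[(b)] For each $\varepsilon\in(0,1)$ there is a finitely generated
just infinite branch pro-$p$ group $Q$ with open subgroups
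$Q=U_0>U_1>\ldots$ such that, for all $m$,
$$|Q:U_m|=p^m,\qquad d(U_m)\geq(1-\varepsilon)\,d(Q)\,p^m.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varepsilon\in(0,1)$ and a marked tree with
$\nu(n)\geq(1-\varepsilon/2)p^n$, and consider the visible case. All
groups $P_n$ are just infinite and branch by
Theorem~\ref{just_infinite}.

Corollary~\ref{stabilizer} gives $d_P(m)\geq p^m/2$. By
(\ref{schreier}) and Lemma~\ref{count} with $\mu=1$, we have
$\log s_{p^m}(P)\asymp p^m$ for large $m$. Since $s_n(P)=s_{p^m}(P)$ for
$p^m\leq n<p^{m+1}$, this proves (a).

For (b), take $Q=P_n$ and $U_m=\st_Q(0^m)$. Then $d(Q)\leq p^n+3$, while
$d(U_m)\geq(1-\varepsilon/2)p^{n+m}$ by Corollary~\ref{stabilizer}. It
remains to choose $n$ with
$(1-\varepsilon/2)p^n\geq(1-\varepsilon)(p^n+3)$.
\end{proof}

\section{Growth types and the congruence kernel}\label{sec_types}

From now on $\Lambda$ denotes the pro-$p$ group $P$ in the visible case,
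and the discrete group $\Gamma$ in the hidden case. We write
$$R(m)=\nu(0)+\nu(1)+\ldots+\nu(m).$$
Our aim is to prove that $d_\Lambda(m)\asymp R(m)$ for narrow trees, and
then to choose the tree according to the desired growth type.

\subsection{Level and index}

We use two elementary observations. First, let $U$ be a finite index
subgroup of a direct product $Q=Q_1\times\ldots\times Q_q$. Its
{\em triangular factors} are the projections $U_i$ of
$U\cap(Q_i\times\ldots\times Q_q)$ to $Q_i$. They are the factors of a
normal series of $U$, and
\begin{equation}\label{triangular}
|Q:U|=\prod_i|Q_i:U_i|,\qquad d(U)\leq\sum_id(U_i).
\end{equation}
Second, suppose that all finite quotients of a group $Q$ are $p$-groups.
Then every proper finite index subgroup $U$ lies in a normal subgroup of
index $p$, and so
\begin{equation}\label{nongenerators}
UQ'\neq Q.
\end{equation}
By Theorem~\ref{just_infinite}, this applies to the groups $\cH_n$ and
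$K_n$, which have finite index in $\Gamma$ and $\Gamma_n$ respectively.

\begin{lemma}\label{level_index}
Every subgroup $U$ of index $p^m$ in $\Gamma$ contains $\cH_{m+k+1}$.
\end{lemma}

\begin{proof}
Put $n=m+1$. Let $O=\{v_1,\ldots,v_q\}$ be an orbit of $U$ on level $n$,
and write $q=p^{n-j}$. The group $U\cH_n$ also has $O$ as an orbit, so
its index in $\Gamma$ is at least $p^j$. Hence $e=m-j$ is non-negative,
and $|\cH_n:U\cap\cH_n|\leq p^e$.

Let $Q=\prod_iK_n*v_i$. Then $|Q:U\cap Q|\leq p^e$. By
(\ref{triangular}), at most $e$ triangular factors of $U\cap Q$ are
proper subgroups. The same is true if the order of the $v_i$ is
reversed. Since $q=p^{e+1}>2e$, there is an $i$ for which the triangular
factor at $v_i$ is the full group in both orders.

Given $x,y\in K_n$, we can therefore find
$$g\in U\cap\prod_{l\geq i}K_n*v_l,\qquad
h\in U\cap\prod_{l\leq i}K_n*v_l$$
with $g|_{v_i}=x$ and $h|_{v_i}=y$. Then $[g,h]=[x,y]*v_i$. So $U$
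contains $K_n'*v_i$ and, by conjugation, $K_n'*v$ for all $v\in O$. As
$O$ was arbitrary, $U\geq\cH_n'\geq\cH_{n+k}$.
\end{proof}

\begin{corollary}\label{defect}
If $|\Gamma:U|=p^m$, then for every $n$
$$\log_p|\cH_n:U\cap\cH_n|\leq\max\{0,\ m+2k-n\}.$$
\end{corollary}

\begin{proof}
Let $|\Gamma:U\cH_n|=p^j$, so that the left side equals $m-j$. If
$j\geq n-2k$, we are done. Otherwise $j+k+1\leq n-k$, and
Lemma~\ref{level_index} gives $U\cH_n\geq\cH_{n-k}$. Thus
$\cH_{n-k}=(U\cap\cH_{n-k})\cH_n$. Since $\cH_n\leq\cH_{n-k}'$, it
follows from (\ref{nongenerators}) that $U\geq\cH_{n-k}$. So the left
side is zero.
\end{proof}

\subsection{Ranks of subgroups of finite index}

For the completion of $G$ itself, Barnea and Schlage-Puchta \cite{BS}
bound the rank of a subgroup linearly in the logarithm of its index. Our
induction on the index is in the same spirit. However, the cost of a
step now depends on the level at which it is made, and
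Corollary~\ref{defect} is needed to limit the number of expensive steps.

\begin{proposition}\label{upper}
If the marked tree is narrow, then $d_\Lambda(m)\leq CR(m)$ for all $m$,
where $C$ depends only on $p$.
\end{proposition}

\begin{proof}
An open subgroup of $P$ meets $\Gamma$ in a dense subgroup, and this
intersection has the same index in $\Gamma$. So it suffices to bound
$d(U)$ for $U\leq\Gamma$ of index $p^m$. In this proof all vertices $v$
have length divisible by $k$, the letter $x$ ranges over $X^k$, and each
level is ordered lexicographically.\vspace{2mm}

\noindent\textbf{Decomposition of $U$. } We define finite index
subgroups $U_v\leq K_{|v|}$ recursively. At the root put
$U_\varnothing=U\cap K_0$. If $|v|=n$, let the groups
$U_{vx}\leq K_{n+k}$ be the triangular factors of $U_v\cap\cH_{n,k}$ in
$\cH_{n,k}=\prod_xK_{n+k}*x$. Put
$$m_v=\log_p|K_{|v|}:U_v|,\qquad\cD=\{v:m_v>0\}.$$
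If $m_v=0$, then all $m_{vx}$ vanish. If $m_v>0$, then
$U_v\cH_{n,k}\neq K_n$ by (\ref{chain}) and (\ref{nongenerators}), and
therefore
$$\sum_xm_{vx}=\log_p|\cH_{n,k}:U_v\cap\cH_{n,k}|\leq m_v-1.$$
By induction on $m_v$, at most $m_v$ vertices of $\cD$ lie below $v$,
counting $v$ itself.

By Lemma~\ref{index}(c) and (\ref{triangular}),
$$d(U_v)\leq C_1\nu(n)+\sum_xd(U_{vx}).$$
Also $d(K_n)\leq C_1\nu(n)$, because $\cH_{n,k}\leq K_n'$. We apply the
first inequality at the vertices of $\cD$ and the second at the
remaining vertices that arise. Using (\ref{nu}) and
$d(U)\leq d(U_\varnothing)+C_1$, we obtain
\begin{equation}\label{sum_over_D}
d(U)\leq C_2\Bigl(1+\sum_{v\in\cD}\nu(|v|)\Bigr),
\end{equation}
where $C_2$ depends only on $p$.\vspace{2mm}

\noindent\textbf{Depth of the vertices of $\cD$. } For $|v|=n$ let
$U_v^*\leq K_n$ be the triangular factor at $v$ of $U\cap\cH_n$ in
$\cH_n$. We claim that $U_v^*\leq U_v$. At the root the two groups are
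equal. Suppose that the claim holds for $v$, and let
$g\in U\cap\cH_{n+k}$ have trivial components at all vertices preceding
$vx$. As an element of $\cH_n$, it has trivial components before $v$, so
$g|_v\in U_v^*\leq U_v$. Moreover, $g|_v$ lies in $\cH_{n,k}$ and has
trivial components before $x$. Hence $g|_{vx}\in U_{vx}$, which proves
the claim.

By the claim, (\ref{triangular}) and Corollary~\ref{defect}, for every
$n$ divisible by $k$
$$|\{v\in\cD:|v|\geq n\}|\leq\sum_{|v|=n}m_v
\leq\log_p|\cH_n:U\cap\cH_n|\leq\max\{0,\ m+2k-n\}.$$
List the vertices of $\cD$ as $v_1,v_2,\ldots$ in order of
non-increasing length. Taking $n=|v_i|$ gives $|v_i|\leq m+2k-i$. Since
$\nu$ is non-decreasing,
$$\sum_{v\in\cD}\nu(|v|)\leq R(m+2k-1)\leq(1+2kp^{2k})R(m).$$
Together with (\ref{sum_over_D}), this proves the proposition.
\end{proof}

The opposite inequality is already attained on vertex stabilizers.

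\begin{proposition}\label{lower}
For every marked tree, $d_\Lambda(m)\geq R(m)/(p+3)$ for all $m$.
\end{proposition}

\begin{proof}
Let $V=\st_\Lambda(0^m)$. For $i\leq m$ the formula
$\sigma_i(g)=\theta_i(g|_{0^i})$ defines a homomorphism
$V\to\F^{S_i}$, which is continuous in the visible case.

Let $j\leq m-2$ be even, and let $u\in S_j$. Choose $y\in X^2$ with
$uy\in S$. By Lemma~\ref{orbits} there is $\lambda\in K$ with
$y^\lambda\neq y$, and the words $y$, $y^\lambda$ have the same first
letter. By (\ref{sections}), $t_u$ fixes both of them. Hence the element
$$\gamma=t_u\lambda t_u^{-1}\lambda^{-1}\in K_j$$
fixes $y$, and
$$\mathbf{f}_u:=\theta_{j+2}(\gamma|_y)
=\mathbf{e}_{uy}-\theta_{j+2}(t_u|_{y^\lambda}).$$
The last term is either $\mathbf{e}_{uy^\lambda}$ or zero. So
$\mathbf{f}_u$ is a nonzero vector supported on words below $u$. In
particular, the vectors $\mathbf{f}_u$, $u\in S_j$, are linearly
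independent.

Choose $h\in G$ with $y^h=00$. Then $\gamma^h$ fixes $00$. By
Lemma~\ref{orbits} there is $\lambda'\in K$ such that
$g_u=\gamma^h\lambda'$ fixes $0^{m-j}$, and such a $\lambda'$ fixes
$00$. The sections of $h$ and $\lambda'$ lie in $G$, so
$\theta_{j+2}(g_u|_{00})=\mathbf{f}_u$.

Since $g_u\in K_j$, the element $g_u*0^j$ lies in $V$. For $i\leq j$ its
section at $0^i$ lies in $K_i$, on which $\theta_i$ vanishes. Thus
$$\sigma_i(g_u*0^j)=0\quad(i\leq j),\qquad
\sigma_{j+2}(g_u*0^j)=\mathbf{f}_u.$$
Let $j$ and $u$ vary. The images of the elements $g_u*0^j$ under
$(\sigma_2,\sigma_4,\ldots)$ form a block triangular system, and so they
are linearly independent. Therefore
$$d(V)\geq\sum_{j\leq m-2,\ j\text{ even}}\nu(j).$$
We also have $d(V)\geq\nu(m)$ by Corollary~\ref{stabilizer}. By
(\ref{nu}), these two inequalities give
$R(m)\leq(p+1)d(V)+2d(V)$.
\end{proof}

\begin{definition}
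A {\em profile} is a function $r:\{0,1,2,\ldots\}\to[1,\infty)$ such
that $r(n)\leq r(n+1)\leq p\,r(n)$ for all $n$.
\end{definition}

\begin{theorem}\label{rank_growth}
For every profile $r$ there is a marked tree such that, in both the
visible and the hidden case,
$$d_\Lambda(m)\asymp r(0)+r(1)+\ldots+r(m).$$
\end{theorem}

\begin{proof}
The sequence $r(n)/p^n$ is non-increasing. If its limit is positive,
take the tree of Lemma~\ref{wide} with $\varepsilon=1/2$, and apply
Proposition~\ref{lower} and (\ref{schreier}).

Suppose that the limit is zero. Replacing $r$ by $\lceil r/r(0)\rceil$,
we may assume that $r$ takes integer values and $r(0)=1$. By
Propositions~\ref{upper} and \ref{lower}, it suffices to build a narrow
marked tree with $r/p^3\leq\nu\leq r$.

Suppose that $S$ has been built up to level $\ell_{j-1}$, and that these
inequalities hold so far. For $n\geq\ell_{j-1}$ let $S_{n+1}$ consist of
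$\min\{p\,\nu(n),r(n+1)\}$ children of words of $S_n$, with at least one
child of each word. During this process the ratio $r(n)/\nu(n)$ does not
increase. Since $r(n)/p^n\to0$, it eventually becomes equal to $1$ and
stays so. Stop at a level $e_j\geq\ell_{j-1}+k_0$ with
$\nu(e_j)=r(e_j)$. Put $h_j=1$, and define the next three levels by
extending every word of $S_{e_j}$ by $000$. On these levels
$1\leq r/\nu\leq p^3$, so the induction continues.

Finally, choose $w_j\in S_{e_j}$ so that every word of $S$ is a prefix
of infinitely many $w_j$, and put $y_j=w_j00z$.
\end{proof}

\subsection{Realization of growth types}

\noindent\textbf{From ranks to numbers of subgroups. } For a profile $r$
and $m\geq1$ put
$$\Phi_r(m)=\sum_{n<m}(m-n)\,r(n),\qquad
\Psi_r(m)=\max_{n<m}\,(m-n)^2\,r(n).$$

\begin{lemma}\label{two_sided}
Let $\Lambda$ be given by Theorem~\ref{rank_growth}. There are $c,C>0$
such that, for all large $m$,
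$$c\,\Psi_r(m)\leq\log_ps_{p^m}(\Lambda)\leq C\,\Phi_r(m).$$
\end{lemma}

\begin{proof}
Put $R_r(j)=r(0)+\ldots+r(j)$. The upper bound follows from
Lemma~\ref{count}, because $\sum_{j<m}R_r(j)=\Phi_r(m)\geq m$.

Choose $\delta\in(0,1]$ such that $d_\Lambda(j)\geq\delta R_r(j)$ for
all $j$. Let $m\geq8/\delta$ and $n<m$. Put $h=m-n$ and
$\mu=\lceil\delta h/8\rceil$. Then $\mu\leq\delta m/4$, so
$\delta R_r(m-\mu)\geq\delta(m-\mu)\geq2\mu$. Also
$\mu\leq\lceil h/2\rceil$, so
$R_r(m-\mu)\geq(h-\mu+1)r(n)\geq h\,r(n)/2$. Lemma~\ref{count} now gives
$$\log_ps_{p^m}(\Lambda)\geq\mu\cdot\frac{\delta}{2}R_r(m-\mu)
\geq\frac{\delta^2}{32}\,h^2\,r(n),$$
as required.
\end{proof}

\noindent\textbf{Arbitrary functions. } No regularity is assumed in the
next theorem. We let the profile alternate between long constant
stretches and bursts of maximal growth, and we make each burst as long
as the given function allows.

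\begin{theorem}\label{all_types}
Let $f:\mathbb{N}\to[2,\infty)$ be a non-decreasing function such that
$$c\,(\log n)^2\leq\log f(n)\leq Cn$$
for some $c,C>0$ and all $n$. For every prime $p$ there is a marked tree
for which $\Lambda$ has subgroup growth of type $f$, in both the visible
and the hidden case. In particular, $f$ is the subgroup growth type of a
just infinite branch pro-$p$ group with at most four generators.
\end{theorem}

\begin{proof}
Let $F(m)$ be a constant multiple of $\log f(p^m)$, chosen so that
$F(m)\geq m^2$ for all $m\geq1$. If $\liminf F(m)/p^m>0$, then
$F(m)\asymp p^m$, and the profile $r(n)=p^n$ is suitable by
Lemma~\ref{two_sided}. So assume that $\liminf F(m)/p^m=0$.

We construct a profile $r$ with $\Phi_r\leq F$ everywhere and
$\Psi_r(m)\geq F(m)/(8p)$ for infinitely many $m$. This suffices by
Lemma~\ref{two_sided}, since $f$ is non-decreasing and $s_n(\Lambda)$ is
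constant for $p^m\leq n<p^{m+1}$.

Start with the constant profile $1$, which satisfies $\Phi_r\leq F$.
Suppose that we have a profile $r$ with $\Phi_r\leq F$ and an integer
$A\geq1$ such that $r(n)=\rho$ for all $n\geq A$. For $i\geq0$ define a
profile $r_i$ by
$$r_i(n)=\begin{cases}r(n)&\text{if }n\leq2A,\\
\rho\,p^{\min\{n-2A,\,i\}}&\text{if }n\geq2A.\end{cases}$$
Thus $r_0=r$ and $r_i\leq r_{i+1}\leq p\,r_i$. For some $m>2A$ we have
$F(m)<\rho\,p^{m-1-2A}$, and then $\Phi_{r_i}(m)>F(m)$ for all large
$i$. So there is a largest $i$ such that $\Phi_{r_i}\leq F$ everywhere.
For this $i$, choose $m$ with $\Phi_{r_{i+1}}(m)>F(m)$. Necessarily
$m>2A$, and
$$\Phi_{r_i}(m)>F(m)/p.$$

Put $B=\min\{2A+i,\,m-1\}$, and split the sum $\Phi_{r_i}(m)$ into three
parts. The terms with $n<2A$ contribute at most
$\rho m^2\leq4(m-A)^2r_i(A)$. The terms with $2A\leq n<B$ contribute at
most
$$\sum_{l\geq1}(m-B+l)\,p^{-l}\,r_i(B)\leq3(m-B)\,r_i(B).$$
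The terms with $B\leq n<m$ contribute at most $(m-B)^2r_i(B)$. Hence
$\Phi_{r_i}(m)\leq8\Psi_{r_i}(m)$, and so $\Psi_{r_i}(m)\geq F(m)/(8p)$.

Now replace $r$ by $r_i$ and $A$ by $\max\{m,\,2A+i\}$, and repeat. The
values of the profile at $n<m$ never change again. The pointwise limit
of these profiles has the required properties. The last assertion of the
theorem follows from Theorem~\ref{just_infinite}.
\end{proof}

\noindent\textbf{Strict types. } For regular profiles the two bounds of
Lemma~\ref{two_sided} have the same order at every scale.

\begin{theorem}\label{strict_types}
For every prime $p$, each of the following functions is the strict
subgroup growth type of $\Lambda$ for a suitable marked tree, in both
the visible and the hidden case:
\begin{enumerate}
\item[(a)] $n^{g(n)\log n}$, where $g:\mathbb{N}\to[1,\infty)$ is
non-decreasing and $g(n^2)/g(n)$ is bounded;
\item[(b)] $e^{n^\beta}$, where $0<\beta\leq1$.
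\end{enumerate}
In particular, $n^{(\log n)^\alpha}$ is the strict subgroup growth type
of a just infinite branch pro-$p$ group for every real $\alpha\geq1$.
\end{theorem}

\begin{proof}
(a) Put $\varphi(n)=g(p^n)$. Then $\varphi(2n)/\varphi(n)$ is bounded.
Hence there are constants $C$ and $q$ such that, for $i\leq n$,
$$\varphi(n)\leq C\Bigl(\frac{n+1}{i+1}\Bigr)^q\varphi(i)
\leq C(n-i+1)^q\varphi(i).$$
It follows that $r(n)=\min_{i\leq n}p^{n-i}\varphi(i)$ satisfies
$r\asymp\varphi$. It is a profile, because
$r(n+1)=\min\{p\,r(n),\varphi(n+1)\}$. We have
$$\Phi_r(m)\leq m^2r(m),\qquad
\Psi_r(m)\geq\frac{m^2}{4}\,r(\lfloor m/2\rfloor).$$
By Lemma~\ref{two_sided}, $\log s_{p^m}(\Lambda)\asymp m^2\varphi(m)$
for large $m$. Therefore $\log s_n(\Lambda)\asymp g(n)(\log n)^2$ for
large $n$.

(b) For the profile $r(n)=p^{\beta n}$, both $\Phi_r(m)$ and $\Psi_r(m)$
have the order of $p^{\beta m}$.
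\end{proof}

\subsection{The congruence kernel}

It remains to locate the source of the growth in the hidden case. The
{\em congruence kernel} of $\Gamma$ is the kernel of the natural map
$\widehat\Gamma\to\overline\Gamma$. Pervova's groups have an elementary
abelian congruence kernel \cite{Per}; a general theory of such kernels
is developed in \cite{BSZ}. Our groups behave in the same way.

\begin{theorem}\label{kernel}
In the hidden case $G\leq\Gamma\leq\overline G$, and
$$\widehat\Gamma=\mathcal{C}\rtimes\widehat G,$$
where the congruence kernel $\mathcal{C}$ is a nontrivial profinite
abelian group of exponent $p$. Consequently, every function $f$ as in
Theorem~\ref{all_types} is the subgroup growth type of a finitely
generated just infinite dense subgroup of $\overline G$ which contains
$G$ and whose congruence subgroups have growth type $n^{\log n}$.
\end{theorem}

\begin{proof}
All factors $\kappa*y$ of a twin lie in $K$, so all twins lie in
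$\overline K$. Hence $\overline\Gamma=\overline G$. By (G3) the
composite $\widehat G\to\widehat\Gamma\to\overline G$ is an isomorphism,
and this gives the splitting. The homomorphism $\theta_0$ vanishes on
the dense subgroup $G$ but not on $t$. So it does not vanish on any
level stabilizer of $\Gamma$, and $\mathcal{C}\neq1$.

Let $n$ be a good level. Since $\overline K$ is normal in $\overline G$,
we have $E_n\leq\overline K$. We claim that
$\st_{\Gamma_n}(k)\leq E_n$. Write an element of $\st_{\Gamma_n}(k)$ as
$xg$ with $x\in E_n$ and $g\in G$. Then $g$ acts on level $k$ as some
element of $K$ does. So $g\in K\st_G(k)=K$, and the claim follows.

By Theorem~\ref{just_infinite},
$\widehat\Gamma=\varprojlim\Gamma/\cH_n$. Represent an element of
$\mathcal{C}$ modulo $\cH_{n+k}$ by $\gamma\in\Gamma$. Since
$\cH_{n+k}\leq\st_\Gamma(n+k)$, the element $\gamma$ fixes level $n+k$.
Its sections on level $n$ therefore lie in
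$\st_{\Gamma_n}(k)\leq E_n$. Thus the image of $\mathcal{C}$ in
$\Gamma/\cH_n$ embeds in $(E_n/K_n)^{X^n}$, which is elementary abelian
by Lemma~\ref{index}(a). As there are arbitrarily large good levels,
$\mathcal{C}$ is abelian of exponent $p$.

Finally, the subgroups of $\Gamma$ containing a level stabilizer
correspond bijectively, with the same indices, to the open subgroups of
$\overline G\cong\widehat G$. This group has subgroup growth of type
$n^{\log n}$ by \cite{BS}. The last assertion now follows from
Theorems~\ref{just_infinite} and \ref{all_types}.
\end{proof}

\begin{remark}
All our just infinite groups are branch. The method does not decide
whether a hereditarily just infinite pro-$p$ group, that is, one all of
whose open subgroups are just infinite, can have exponential subgroup
growth.
\end{remark}

\end{document}
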